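\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\Af{\mathbb{A}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cG{\mathcal{G}}
\def\cI{\mathcal{I}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\tAJ{\widetilde{AJ}}
\def\bc{\mathbf{c}}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}
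\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Integral Abel-Jacobi maps]{Integral Abel-Jacobi maps on the full simplicial Bloch complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the simplicial Abel-Jacobi formula of Kerr, Lewis and Lopatto to a morphism of complexes defined on all higher Chow precycles, with integer coefficients, on any quasi-projective variety, singular or not. The extension commutes strictly with proper push-forward and smooth pull-back. It induces Bloch's cycle-class maps to integral Deligne-Beilinson homology, and has an equivariant refinement for real varieties.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The cycle-class maps
\begin{equation}\label{eq:cB}
c_{\cB}:\,CH^p(X,n)\to H^{2p-n}_{\cD}(X,\ZZ(p))
\end{equation}
were defined abstractly by Bloch \cite{Bl1}, for $X$ smooth and quasi-projective over $k\subset\CC$. Formulas in terms of currents were found by Kerr, Lewis and M\"uller-Stach \cite{KLM,KL} for the cubical higher Chow complex, and by Kerr, Lewis and Lopatto \cite{KLP} for the simplicial one. The main theorem of the last paper \cite[Thm.~3.2]{KLP} says that its formula is a morphism of complexes which induces \eqref{eq:cB}. It is proved for smooth projective $X$, with rational coefficients, and on the subcomplex of \emph{good} precycles: those in general position with respect to the branch cuts of the logarithms in the formula.

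\subsection*{Summary}

We remove all three restrictions. Let $X$ be any quasi-projective scheme over $k\subset\CC$, and let $Z_r(X,\bullet)$ be its simplicial Bloch complex with integer coefficients, indexed by dimension. In \S2 we construct a complex of currents $C^{\cD}_\bullet(X,r)$ which computes integral Deligne-Beilinson homology. Our main result (Theorem \ref{thm:main}) is an explicit morphism of complexes
\[
\tAJ:\,Z_r(X,\bullet)\longrightarrow C^{\cD}_{2r+\bullet}(X,r),
\]
defined on \emph{every} precycle, which
\begin{itemize}
\item agrees with the formula of \cite{KLP} on good precycles;
\item commutes with proper push-forward and smooth pull-back, already on the level of complexes; and
\item induces Bloch's map \eqref{eq:cB} integrally (for singular $X$, Bloch's map with supports).
\end{itemize}
For $k\subset\RR$ it lifts to the Deligne-Beilinson complex of the real variety (Theorem \ref{thm:real}). In \S6 we deduce a reciprocity law with no hypothesis of real general position.

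There are two earlier integral formulas, both for smooth $X$ and both on subcomplexes. Li \cite{Li} rotates the branch cuts of \cite{KLM} through angles $\epsilon_1\gg\epsilon_2\gg\cdots$, and obtains a family of homotopic maps on nested subcomplexes of the normalized cubical complex. Dos Santos, Hardt and Lima-Filho \cite{dSHL} work on Suslin's subcomplex of simplicial precycles equidimensional over $\Delta^n$. To our knowledge, neither map has been identified with Bloch's integrally. In the cubical setting, a single formula on the whole complex is called ``probably too optimistic'' in \cite[\S1]{Li}; see also \cite[\S4]{KLi}. Since Bloch's complex is free, \emph{some} chain map inducing $c_{\cB}$ exists for formal reasons. What is at issue is to have a formula, and one which is functorial.

Several of our tools are borrowed. Iterated limits of perturbations come from \cite{Li}, and face-preserving polynomial self-maps of $\Delta^n$ from Suslin \cite{Su}. The currents of \S2 are a real counterpart of the pseudomeromorphic currents of Andersson and Wulcan \cite{AW}, and rest on Atiyah's method of analytic continuation \cite{At}. For products of $\dlog$-forms, results of the type of Proposition \ref{prop:good}(a),(c) are due to Hanamura, Kimura and Terasoma \cite{HKT}. Kimura \cite{Ki} has used them to describe Abel-Jacobi maps by semialgebraic chains.

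\subsection*{Some motivation}

View $\Delta^1$ as the affine $s$-line with vertices $0$ and $1$. A point $w\neq0,1$ represents the unit $a=w/(w-1)$, and its invariant is $\log a$. The point fails to be good exactly when $a<0$. In that case, pull it back by
\[
\phi(s)=s+\epsilon s(1-s),
\]
which fixes the vertices. For small $\epsilon$ there are two preimages. One goes to infinity, where $\log\frac{s}{s-1}$ tends to $0$. At the other, $\frac{s}{s-1}=a-a\epsilon+O(\epsilon^2)$. So as $\epsilon\to0$ along the positive imaginary axis, the invariant of the pull-back tends to $\log|a|+\pi i$.

In suitable coordinates the facets of $\Delta^n$ are $s_j=s_{j+1}$, where $s_0=1$ and $s_{n+1}=0$. Applying the \emph{same} polynomial $\phi$ to every coordinate therefore respects all the faces. A polynomial of high degree can be prescribed independently at distinct points, and two real coordinates of the topological simplex coincide only on a face. For this reason a general $\phi$ makes any given precycle good. It remains to let $\phi$ tend to the identity, which we do in the sense of Hadamard's finite part.

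\begin{rem*}
All cycle groups have integer coefficients. We divide by $(2\pi i)^p$ throughout, so that $\ZZ(p)$ is identified with $\ZZ$. Outside \S5 we extend scalars and assume $k=\CC$. We do not treat products, or the weight filtration needed for absolute Hodge cohomology of open varieties. Two technical proofs are placed in appendices to \S2 and \S4.
\end{rem*}

\section{Three classes of currents}

Let $M$ be an oriented real algebraic manifold, Zariski open in a compact one $\overline M$. Complex varieties are also regarded as real ones. We treat currents as forms with distribution coefficients, and say that a current has \emph{dimension} $q$ if it acts on $q$-forms. A \emph{chain} $A$ is a semialgebraic chain with integer coefficients and closed support $|A|$, identified with its current of integration.

Let $\pi:V\to\overline M$ be a regular map from a real algebraic manifold, and let $x_1,\dots,x_m$ be regular functions forming coordinates on a ball $V_0\subset V$. Let $\eta$ be a polynomial in the $\log x_i$ and $dx_i/x_i$ whose coefficients are smooth forms with compact support in $V_0$. We call
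\[
S(\mu):\ \psi\longmapsto\int_{V_0\cap\{x_1,\dots,x_m>0\}}x_1^{\mu_1}\cdots x_m^{\mu_m}\,\eta\wedge\pi^*\psi
\]
an \emph{elementary family}. By the identity
\[
\int_0^1x^{\mu-1}f(x)\,dx=\frac{f(0)}{\mu}+\int_0^1x^{\mu-1}\big(f(x)-f(0)\big)\,dx
\]
and its $\mu$-derivatives, $S(\mu)$ continues meromorphically to $\{\re\mu_i>-1\}$ as a current of order $\le m$, with poles only along the hyperplanes $\mu_i=0$. The polar part along $\mu_i=0$ is a polynomial in $1/\mu_i$ whose coefficients are elementary families on $\{x_i=0\}$.

A current on $M$ is \emph{tame} if it is the restriction of a finite sum of Laurent coefficients at $\mu=0$ of elementary families. Tame currents are stable under $d$, since Stokes's formula has no boundary term when all $\re\mu_i\gg0$. We write $g_+=\max(g,0)$, and $\CT$ for the constant term at $\lambda=0$. The following lemma is proved in the appendix to this section.

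\begin{lem}\label{lem:tame}
\textup{(a)} Let $\pi:V\to\overline M$ be regular, $A$ a chain on $V$, and $g_1,\dots,g_l$ regular functions which are positive on a dense subset of $|A|$. Let $\eta$ be a product of a compactly supported smooth form and of factors $\log f$, $\dlog f$, where each $f$ is a complex-valued rational function, regular and invertible wherever $g_1\cdots g_l\ne0$. Then
\[
\psi\longmapsto\int_Ag_1^{\lambda_1}\cdots g_l^{\lambda_l}\,\eta\wedge\pi^*\psi
\]
converges for $\re\lambda_i>0$ and continues meromorphically to a neighborhood of $\{\re\lambda_i\ge0\}$. Its iterated Laurent coefficients at $0$, in any order, are tame.

\textup{(b)} Let $S$ be tame and $g$ a real regular function on $\overline M$. Let $\theta$ be $1$ or $\dlog f$, with $f$ regular and invertible wherever $g\neq0$. Then $g_+^\lambda\theta\wedge S$, defined for $\re\lambda\gg0$, continues meromorphically to $\lambda=0$, with tame Laurent coefficients.

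\textup{(c)} A tame current $S$ supported on an algebraic set $B$ is a sum of Laurent coefficients of elementary families with $\pi(V_0)\subset B$.
\end{lem}

By (a), the notion of tameness does not depend on $\overline M$. Again by (a), an integral of the kind considered there is tame whenever it converges absolutely on $M$ for $\lambda=0$. Part (c) has two consequences, which hold locally as well (use a cut-off function).
\begin{enumerate}
\item[(V1)] A tame current supported on $B$ is annihilated by every smooth form whose pull-backs to manifolds mapping into $B$ vanish.
\item[(V2)] A tame current of dimension $q$ supported on a semialgebraic set of dimension $<q$ is zero.
\end{enumerate}

\subsection*{The Deligne complex}

Let $X$ be a closed subscheme of a smooth quasi-projective complex variety $M$, with closure $\overline X\subset\overline M$. Put $e=\dim_\CC M$ and $p=e-r$. For a normal crossing divisor $E$ in a smooth variety $V$, write $A_V(\log E)=A_V^{0,\bullet}\otimes_{\mathcal O_V}\Omega_V^\bullet(\log E)$ for the smooth forms with logarithmic poles. We consider three complexes of currents on $M$, graded by dimension:
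\begin{itemize}
\item $\cN(X)$, the tame currents supported on $X$;
\item $\cI(X)\subset\cN(X)$, the chains supported on $X$; and
\item $\cL(X)\subset\cN(X)$, spanned by the currents $\pi_*[\alpha]$, where $V$ is a smooth projective complex variety, $\pi:V\to\overline X$ is a morphism, and $\alpha\in A_V(\log E)$ for some $E$.
\end{itemize}
The last is a complex by the residue formula. It is bigraded, and $F^p\cL(X)$ is spanned by the currents of bidimension $(a,b)$ with $a\le r$.

By Lemma \ref{lem:tame}(c), all these currents are pushed forward from manifolds mapping to $\overline X$. Hence the three complexes do not depend on $M$, and are covariant for proper morphisms. They are contravariant for smooth morphisms, which are locally projections: one base-changes $V$, compactifies, and applies Lemma \ref{lem:tame}(a). For $X_0\subset X$ closed, the sequence
\begin{equation}\label{eq:loc}
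0\to\cN(X_0)\to\cN(X)\to\cN(X\setminus X_0)\to0
\end{equation}
is exact, and so are its analogues for $\cI$ and $F^p\cL$. (For the latter, note that $\pi_*[\alpha]$ has no mass on $X_0$ unless $\pi(V)\subset\overline X_0$.) We set
\[
C^{\cD}_m(X,r):=\cI_m(X)\oplus F^p\cL_m(X)\oplus\cN_{m+1}(X),
\]
\begin{equation}\label{eq:D}
D(T,\Omega,R):=(-dT,\,-d\Omega,\,dR-\Omega+T).
\end{equation}
Let $A_{\log}(M)$ be the limit of the $A_{\overline M}(\log(\overline M\setminus M))$ over all simple normal crossing compactifications.

\begin{prop}\label{prop:deligne}
The inclusions $A_{\log}(M)\subset\cL(M)\subset\cN(M)$ are quasi-isomorphisms, and the first is a filtered one. Consequently
\[
H_m\big(C^{\cD}_\bullet(X,r)\big)\cong H^{2e-m}_{\cD,X}(M,\ZZ(p)),
\]
which is the Deligne-Beilinson homology of $X$ \cite{Ja}.
\end{prop}

\begin{proof}
Suppose first that $M$ is projective. Using partitions of unity, it suffices to show that the quotients of $\cN$ and $F^p\cL$ by their smooth elements have acyclic stalks. In algebraic local coordinates $w$, let $\mathsf B$ be convolution with the Bochner-Martinelli kernel, a constant multiple of $\partial\log|w|^2\wedge(\bar\partial\partial\log|w|^2)^{e-1}$. This operator has bidegree $(0,-1)$, does not enlarge singular supports, and satisfies $d\mathsf B+\mathsf Bd=1$ on currents with compact support.

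On the blow-up of the diagonal, the kernel has a logarithmic pole along the exceptional divisor. If $S$ is pushed forward from $V$, then $\mathsf BS$ is pushed forward from the pull-back of this blow-up to $V\times M$. So $\mathsf B$ locally preserves $\cL$, and by Lemma \ref{lem:tame}(a) also $\cN$. If $dS$ is smooth near a point and $\chi$ is a cut-off function equal to $1$ there, then $S-d\mathsf B(\chi S)$ is smooth near that point, as required.

In general we use induction on the number of components of $E=\overline M\setminus M$. Write $E=E'+E_1$, $M'=\overline M\setminus E'$, and $\imath:M_1=E_1\setminus E'\hookrightarrow M'$. The currents $[\alpha]+\imath_*[\beta]$, with $\alpha\in A_{\overline M}(\log E)$ and $\beta\in A_{E_1}(\log E')$, form a subcomplex $\mathcal C\subset\cL(M')$. It is the shifted cone of the residue map, so it contains $A_{\overline M}(\log E')$ as a filtered quasi-isomorphic subcomplex. By induction, $\mathcal C\subset\cL(M')$ and $A_{E_1}(\log E')\subset\cL(M_1)$ are filtered quasi-isomorphisms. Now pass to the quotients by \eqref{eq:loc}. The same argument applies to $\cN$.

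By triangulation, $\cI$ computes Borel-Moore homology. So $C^{\cD}_\bullet(M,r)$ computes Deligne-Beilinson cohomology, compatibly with restriction to open subsets, and the last assertion follows from \eqref{eq:loc}.
\end{proof}

\subsection*{Specialization}

Let $S$ be tame on $M\times\RR$, with coordinate $y$ on $\RR$, and let $\delta=\delta_0(y)\,dy$. By Lemma \ref{lem:tame}(b),(c), the equations
\begin{gather*}
\delta\wedge\spe_y^{\pm}S=\pm\CT\big(d\big((\pm y)_+^\lambda\big)\wedge S\big),\qquad
\delta\wedge\spe^0_yS=S-\CT\big(|y|^\lambda S\big)
\end{gather*}
define tame currents $\spe_y^+S$, $\spe_y^-S$, $\spe_y^0S$ on $M$, because the right-hand sides are supported on $y=0$. The first two are finite-part limits as $y\to0^{\pm}$. Applying $d$, we find
\begin{equation}\label{eq:sp}
d\spe^\pm=\spe^\pm d,\qquad d\spe^0+\spe^0d=\spe^+-\spe^-.
\end{equation}
The three operators are local. They commute with proper push-forward and smooth pull-back in $M$, and (up to sign for $\spe^0$) with multiplication by smooth forms on $M$. On currents pulled back from $M$ we have $\spe^\pm=1$ and $\spe^0=0$. Finally, they take chains to chains: for a chain $S$,
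\[
\delta\wedge\spe^+S=d(1_{y>0}S)-1_{y>0}\,dS,\qquad\delta\wedge\spe^0S=1_{y=0}S,
\]
and similarly for $\spe^-$.

\subsection*{Appendix to \S2: proof of Lemma \ref{lem:tame}}

(a) We may assume that $A$ is one oriented cell. Apply Hironaka's theorem to its Zariski closure, so as to make the following ideals locally monomial: those of the polynomials defining the cell, of the $g_i$, and of the branch cuts; and those generated by the real and imaginary parts of the numerator, or of the denominator, of each $f$. Locally the cell is then a union of orthants, up to a null set. On each orthant, $g_i$ and $f$ are monomials in the coordinates $x_j$ times nonvanishing smooth functions, and $\log f$ is a combination of the $\log x_j$ plus a smooth function.

A partition of unity now writes the integral as a finite sum of elementary families, whose forms depend holomorphically on $\lambda$, evaluated at $\mu=\mu(\lambda)$. Each $\mu_j(\lambda)$ is a linear form with nonnegative coefficients. If it is identically zero, then $dx_j/x_j$ does not occur and there is no pole along $\mu_j=0$. So the integral becomes holomorphic near $\{\re\lambda_i\geq0\}$ after multiplication by a product of nonzero linear forms. The Taylor coefficients of the result are tame, and each iterated Laurent coefficient is a finite linear combination of them.

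(b) Let $S$ be a Laurent coefficient of $S(\mu)$. Apply (a) to the part of the orthant where $g>0$ and to the functions $x_1,\dots,x_m,g$. Then take the coefficient in $\mu$ before the one in $\lambda$.

(c) After extending $S$ to $\overline M$, we may assume $M=\overline M$: we replace $B$ by $\overline B\cup(\overline M\setminus M)$, and at the end discard the terms mapping into $\overline M\setminus M$. Write $B=\{g=0\}$ with $g\ge0$. Then $g^\lambda S=0$ for $\re\lambda\gg0$. So it suffices to show, for a Laurent coefficient $S'$ of one elementary family $S'(\mu)$ with $g\circ\pi\not\equiv0$, that $S'-\CT(g^\lambda S')$ has the required form.

Resolve as in (a), with new coordinates $x'_j$ and exponents $\mu'_j(\lambda,\mu)$. Subtract successively the polar parts along those $\mu'_j=0$ for which $\mu'_j$ involves $\lambda$. These are families on hypersurfaces $x'_j=0$ where $g$ vanishes, so their coefficients have the required form. The poles of the remainder lie along linear forms in $\mu$ alone. For the remainder, taking coefficients in $\mu$ therefore commutes with setting $\lambda=0$, and it contributes equally to $S'$ and to $\CT(g^\lambda S')$. \qed

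\section{Currents attached to good chains}

On $\square=\PP^1\setminus\{1\}$ we use the coordinate $z$, and also the affine coordinate $u=z/(z-1)$, in which the cut $-\infty\le z\le0$ is $[0,1]$. Put $\ell=\frac1{2\pi i}\log z$ and $\omega=\frac1{2\pi i}\frac{dz}z$, and let $\tau$ be the cut, oriented so that
\[
d\ell=\omega-\tau,\qquad d\omega=d\tau=\delta_{z=0}-\delta_{z=\infty}.
\]
Up to our normalization, the currents of \cite{KLM} on $(\PP^1)^n$ are the exterior products
\[
T_n=\tau_1\cdots\tau_n,\quad\Omega_n=\omega_1\cdots\omega_n,\quad
R_n=\sum_{j=1}^n(-1)^{j-1}\tau_1\cdots\tau_{j-1}\,\ell_j\,\omega_{j+1}\cdots\omega_n.
\]
By a \emph{monomial} we mean a product $\vartheta=\tau_1\cdots\tau_j\,\theta_{j+1}\cdots\theta_n$, where $\theta_{j+1}$ is $\ell_{j+1}$ or $\omega_{j+1}$, and $\theta_i=\omega_i$ for $i>j+1$.

A \emph{stratum} of $\square^n$ is a product $K$ of factors $\{0\}$, $\{1\}$, $(0,1)$, $\CC$ in the coordinates $u_i$, in which no factor $\CC$ precedes a factor $(0,1)$. Let $M$ be an oriented real algebraic manifold. A set $C\subset M\times\square^n$ is \emph{$m$-good} if
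\[
\dim_\RR\big(C\cap(M\times K)\big)\le m-\codim_\RR K
\]
for all strata $K$. A chain $A$ of dimension $m$ is \emph{good} if $|A|$ is $m$-good and $|dA|$ is $(m-1)$-good.

A good chain can be intersected with the facets and with $\tau_1\cdots\tau_j$. These intersections of chains \cite{Ha} are associative, satisfy the Leibniz rule and the projection formula, and agree with the algebraic ones on algebraic cycles. We define $\vartheta\wedge A$ by integrating $\theta_{j+1}\cdots\theta_n$ over $\tau_1\cdots\tau_j\wedge A$, with the usual sign rule.

\begin{prop}\label{prop:good}
Let $\vartheta$ be a monomial.

\textup{(a)} If $A$ is good, the integral $\vartheta\wedge A$ converges absolutely over compact subsets of $M$, and defines a tame current on $M\times(\PP^1)^n$.

\textup{(b)} Let $\cA$ be a good chain of dimension $m+l$ on $(M\times\RR^l)\times\square^n$. Suppose that the fibers $C$ of $|\cA|$ and $C'$ of $|d\cA|$ over $0\in\RR^l$ are $m$-good and $(m-1)$-good respectively. Let $A=\cA\cdot\{y=0\}$, and let $\kappa=\spe^{*}_{y_1}\cdots\spe^{*}_{y_l}$ with any superscripts from $\{+,-,0\}$. Then $\kappa(\vartheta\wedge\cA)$ equals $\vartheta\wedge A$ if no superscript is $0$, and vanishes otherwise.

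\textup{(c)} If $A$ is good, then $d(\vartheta\wedge A)=d\vartheta\wedge A+(-1)^{\deg\vartheta}\vartheta\wedge dA$ on $M\times(\PP^1)^n$.
\end{prop}

The proof is local at points of $M\times\square^n$. For $\vartheta=\Omega_n$ it uses only proper intersection with the faces.

\begin{proof}
(a) Let $B=\tau_1\cdots\tau_j\wedge A$ and $b=\dim B$. By goodness, no cell of $B$ lies in the singular set of a $\theta_i$. As in the proof of Lemma \ref{lem:tame}(a), we reduce to an orthant on which each $z_i$ ($i>j$) is a Laurent monomial in $x_1,\dots,x_b$ times a unit. There the product of a test form with the factors $\omega_i$ of $\vartheta$ is $f\,\dlog x_1\cdots\dlog x_b$, with $f$ smooth. Consider a wall $x_t=0$ of the orthant. A smooth form which pulls back to zero on the wall is $x_t$ times a logarithmic form.

Suppose that $z_i\equiv1$ on the wall; then $i>j$. If $\theta_i=\omega_i$, this form pulls back to zero on the wall, so $f$ vanishes there. If $\theta_i=\ell_i$, then $\ell_i$ is smooth on the closed orthant and vanishes on the wall.

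Otherwise the general point of the wall maps into $|B|\subset M\times\square^n$. Let $c$ be the number of factors $\omega_i$ with a pole along the wall. If $c=0$, then $f$ vanishes on the wall. If $c>0$, the image of the general part of the wall has dimension $\le b-2c<b-c$. The product of the test form with the remaining $\omega_i$ has degree $b-c$, so it pulls back to zero, and again $f$ vanishes on the wall.

Hence the coefficient of $dx_1\cdots dx_b$ in the integrand grows at most logarithmically. Tameness follows from Lemma \ref{lem:tame}(a).

(b) Let $K$ be $\tau_1\cdots\tau_j$ or a facet, and $q=m-\codim_\RR K$. We first prove the assertion for the chain $\cB=K\wedge\cA$, on $M\times\square^n$. The chain $\kappa\cB$ is supported on $C\cap K$, which has dimension $\le q$. If some superscript is $0$, then $\dim\kappa\cB>q$, and so $\kappa\cB=0$.

Otherwise, take a general point of a $q$-cell of $C\cap K$. It lies neither on $C'$ nor on the boundary of $K$. Let $g$ be a system of local equations for $K$, and let $\rho$ be $q$ functions restricting to coordinates on the cell, centered at our point. Then $(g,\rho,y)$ has an isolated zero on $|\cA|$, so it is locally proper over a small ball. As $d\cA=0$ nearby, it pushes $\cA$ forward to an integer multiple of that ball. By the projection formula, and because $\kappa$ commutes with push-forward, this integer is the multiplicity both of $K\wedge A$ and of $\kappa\cB$. So $\kappa\cB=K\wedge A$.

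Now take $K=\tau_1\cdots\tau_j$, and let $B=\kappa\cB$ on $M\times\square^n$. For $I\subset\{j+1,\dots,n\}$ put $\theta_I=\prod_{i\in I}\theta_i$ and
\[
\Xi_I=\kappa\CT(h^\lambda\theta_I\wedge\cB)-\CT(h^\lambda\theta_I\wedge B),\qquad
h=\prod_{i>j}\frac{|z_i|^2|z_i-1|^2}{(1+|z_i|^2)^3}.
\]
This is a tame current on $M\times(\PP^1)^n$. We claim that it vanishes on $U_I=\{z_i\ne1\text{ for all }i\notin I\}$. For the largest $I$, the set $U_I$ contains the support of $\Xi_I$, so by (a) the claim proves (b).

The case $I=\emptyset$ was just treated, and we use induction on $|I|$. Near a point of $U_I$ where some $\theta_i$ ($i\in I$) is smooth, we have $\Xi_I=\pm\theta_i\wedge\Xi_{I\setminus i}$. There $\Xi_{I\setminus i}$ is supported on $z_i=1$, so $\Xi_I=0$ by (V1). Thus $\Xi_I|_{U_I}$ is supported on the subset of $C\cap K\subset M\times\square^n$ where all the $\theta_i$ ($i\in I$) are singular. Suppose $\theta_I$ has $c$ factors $\omega_i$ and $c'\le1$ factors $\ell_i$. By goodness this subset has dimension $\le q-2c-c'<q-c\le\dim\Xi_I$. So $\Xi_I|_{U_I}=0$ by (V2).

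(c) Let $\overline A$ be the closure of $A$ in $M\times(\PP^1)^n$. For $v=(a_i,b_i)_i$ near $0\in\CC^{2n}$, let $g_v$ act on $(\PP^1)^n$ by $z_i\mapsto(z_i+a_i)/(1+b_iz_i)$. Let $\cA$ be the pull-back of $\overline A$ by $(x,v,z)\mapsto(x,g_vz)$. The map $(x,v,z)\mapsto(z,(x,g_vz))$ is a submersion. Hence $\cA$ is good, and $\vartheta\wedge\cA$ is the pull-back of the exterior product of $\vartheta$ and $\overline A$. The Leibniz rule holds for exterior products, and therefore for $\vartheta\wedge\cA$. Specialize it to $v=0$, applying (b) to $\cA$, to $d\cA$, and to the intersections of $\cA$ with the facets.
\end{proof}

Write $T_A$, $\Omega_A$, $R_A$ for the push-forwards to $M$ of $T_n\wedge A$, $\Omega_n\wedge A$, $R_n\wedge A$. With $\partial A=\sum_i(-1)^i\big(A\cdot\{z_i=0\}-A\cdot\{z_i=\infty\}\big)$, part (c) gives
\begin{equation}\label{eq:stokes}
\begin{gathered}
dT_A=-T_{\partial A}+(-1)^nT_{dA},\qquad d\Omega_A=-\Omega_{\partial A}+(-1)^n\Omega_{dA},\\
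dR_A=\Omega_A-T_A+R_{\partial A}-(-1)^nR_{dA}.
\end{gathered}
\end{equation}

\section{Abel-Jacobi maps for arbitrary simplicial precycles}

On $\Delta^n=\PP^n\setminus\{X_0+\dots+X_n=0\}$ we use the affine coordinates
\[
s_j=\frac{X_j+\dots+X_n}{X_0+\dots+X_n}\qquad(1\le j\le n),
\]
and put $s_0=1$, $s_{n+1}=0$. The $j$th facet is $\{s_j=s_{j+1}\}$. Let $X\subset M$, $e$ and $p=e-r$ be as in \S2. The group $Z_r(X,n)$ is generated by the subvarieties of $X\times\Delta^n$ of dimension $r+n$ which meet all faces properly, and $\partial$ is the alternating sum of the intersections with the facets.

A \emph{stratum} of $\Delta^n$ is a subset $\{1>s_1>\dots>s_j>0\}\times\CC^{q-j}$ of a face $\Delta^q$, in the coordinates of that face. A precycle $Z$ is \emph{good} if it meets the strata properly, that is, if
\begin{equation}\label{eq:good}
\dim_\RR\big(|Z|\cap(X\times K)\big)\le2r+\dim_\RR K
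\end{equation}
for every stratum $K$. These are the precycles allowed in \cite{KLP}.

We recall the formula of \cite{KLP} in terms of their map $F_n:\square^n\to\Delta^n$, given by $s_j=u_1\cdots u_j$; thus $z_j=s_j/(s_j-s_{j-1})$. After splitting the factors $\CC$ into $\{0\}$ and $\CC^*$, a cubical stratum is a union of pieces $K'\times K''$, where $K''$ consists of the factors from the first $\{0\}$ on. The map $F_n$ forgets $K''$ and embeds $K'$ as an open subset of a simplicial stratum. So \eqref{eq:good} passes to $F_n^{-1}|Z|$, and for good $Z$ the cycle $F_n^*Z$ is defined and is a good chain. We denote its three currents by
\[
\bc(Z):=(T_Z,\Omega_Z,R_Z)\in C^{\cD}_{2r+n}(X,r).
\]
(Resolving the closure of $F_n^*Z$ shows that $\Omega_Z\in F^p\cL(X)$.) For $X$ smooth projective, this is the triple of \cite[Thm.~3.2]{KLP}.

The intersection of $F_n^*Z$ with $z_i=\infty$ is the pull-back of the $(i-1)$st facet of $Z$, and that with $z_n=0$ is the pull-back of the $n$th. The intersections with $z_i=0$ for $i<n$ are independent of $z_n$, so their currents vanish by degree. Hence \eqref{eq:stokes} yields
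\begin{equation}\label{eq:Dc}
D\,\bc(Z)=\bc(\partial Z)\qquad\text{for good }Z.
\end{equation}

To treat the remaining precycles, put
\[
\phi_\epsilon(s)=s+(1-s)(\epsilon_1s+\epsilon_2s^2+\dots+\epsilon_Ns^N),\qquad\epsilon\in\Af^N,
\]
and define
\[
\Phi:\Af^N\times\Delta^n\to\Delta^n,\qquad\Phi(\epsilon,s)=\Phi_\epsilon(s)=\big(\phi_\epsilon(s_1),\dots,\phi_\epsilon(s_n)\big).
\]
Since $\phi_\epsilon$ fixes $0$ and $1$, it is never constant, and $\Phi$ commutes with the inclusions of faces. Let $\pr:X\times\Af^N\to X$ be the projection.

\begin{lem}\label{lem:Phi}
Let $Z\in Z_r(X,n)$ and $N\ge n$. Then $\Phi^*Z$ is a good element of $Z_{r+N}(X\times\Af^N,n)$. Moreover $\partial\Phi^*Z=\Phi^*\partial Z$ and $\Omega_{\Phi^*Z}=\pr^*\Omega_Z$.
\end{lem}

\begin{proof}
Let $K\subset\Delta^q$ be a stratum with $j$ real coordinates. For fixed $1>s_1>\dots>s_j>0$, prescribing the values $\phi_\epsilon(s_1),\dots,\phi_\epsilon(s_j)$ imposes $j$ independent complex linear conditions on $\epsilon$ (Vandermonde). Given $\epsilon$, each of the other $s_i$ is determined by $\phi_\epsilon(s_i)$ up to finitely many choices. So the fibers of $\Phi:\Af^N\times K\to\Delta^q$ have real dimension $\le j+2(N-j)$. The case $j=0$ shows that $\Phi$ is flat on every face, so $\Phi^*$ is defined and commutes with $\partial$. In general, the part of $|\Phi^*Z|$ over $K$ has real dimension at most
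\[
(2r+2q)+(2N-j)=2(r+N)+\dim_\RR K,
\]
which is \eqref{eq:good}.

For the last assertion we may assume $n>0$. Factoring the polynomial $\phi_\epsilon-w$ gives
\begin{equation}\label{eq:norm}
\prod_{\phi_\epsilon(s)=w}\frac{s}{s-a}=\frac{\phi_\epsilon(0)-w}{\phi_\epsilon(a)-w}=\frac{w}{w-\phi_\epsilon(a)}.
\end{equation}
Regard $\Omega_n$ as a rational form on $\Delta^n$. It is a multiple of $\bigwedge_i\dlog(X_i/X_0)$ by \cite[Lemma 2.2]{KLP}, and so is regular off the faces. The current $\Omega_Z$ is obtained by integrating it over $Z$; this makes sense for every precycle. (Components lying in some $\{s_j=0\}$ contribute zero.)

Let $\Psi(\epsilon,s)=(\epsilon,\Phi_\epsilon(s))$, a finite map over $\epsilon_N\neq0$. Compute the trace $\Psi_*\Omega_n$ by summing over $s_n$, then over $s_{n-1}$, and so on. At each stage only one factor $\dlog z_j$ depends on the root, and \eqref{eq:norm} with $a=s_{j-1}$ replaces it by the corresponding factor on the target. Hence $\Psi_*\Omega_n=\Omega_n$ on $\Af^N\times\Delta^n$.

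For fixed $w$ and general $\epsilon$, the roots of $\phi_\epsilon-w$ are simple. This follows from Bertini's theorem away from $s=0,1$, and by inspection at these two points. So $\Psi$ is \'etale over the generic points of $\Af^N\times|Z|$, and integration gives $\Omega_{\Phi^*Z}=\pr^*\Omega_Z$.
\end{proof}

Write $\epsilon_m=y_{2m}+iy_{2m-1}$ and $\spe=\spe^+_{y_1}\circ\dots\circ\spe^+_{y_{2N}}$. For any $Z\in Z_r(X,n)$ and $N\ge n$, we define
\begin{equation}\label{eq:AJ}
\tAJ(Z):=\spe\bc(\Phi^*Z)=\big(\spe T_{\Phi^*Z},\ \Omega_Z,\ \spe R_{\Phi^*Z}\big).
\end{equation}
More concretely, Lemma \ref{lem:Phi} shows that $\Phi_\epsilon^*Z$ is a good precycle on $X$ for almost all $\epsilon$. By Fubini's theorem, the last entry of \eqref{eq:AJ} is
\[
\CT_{\lambda_1}\cdots\CT_{\lambda_{2N}}\int_{\RR_{>0}^{2N}}\chi(y)\,R_{\Phi_\epsilon^*Z}\;d(y_1^{\lambda_1})\cdots d(y_{2N}^{\lambda_{2N}}),
\]
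where $\chi$ is any cut-off function equal to $1$ near the origin; likewise for the first entry.

\begin{thm}\label{thm:main}
Let $X$ be a quasi-projective scheme over $k\subset\CC$, and $r\in\ZZ$.
\begin{enumerate}
\item[(i)] Formula \eqref{eq:AJ} is independent of $N\ge n$, and defines a morphism of complexes $\tAJ:Z_r(X,\bullet)\to C^{\cD}_{2r+\bullet}(X,r)$.
\item[(ii)] If $Z$ is good, then $\tAJ(Z)=\bc(Z)$.
\item[(iii)] $\tAJ$ commutes with proper push-forward and smooth pull-back.
\item[(iv)] For every closed embedding of $X$ in a smooth quasi-projective $M$ of dimension $p+r$, the induced map
\[
CH_r(X,n)\to H^{2p-n}_{\cD,X}(M,\ZZ(p))
\]
is Bloch's cycle-class map (Definition \ref{def:bloch}).
\end{enumerate}
\end{thm}

\subsection*{Proof of Theorem \ref{thm:main}}

We use two standard properties of Deligne-Beilinson cohomology \cite{EV}. The first is homotopy invariance. The second is weak purity: if $W$ has codimension $\ge p$ in a smooth variety $Y$, then $H^i_{\cD,W}(Y,\ZZ(p))$ vanishes for $i<2p$, and for $i=2p$ maps isomorphically to $H^{2p}_W(Y,\ZZ(p))$, the group of codimension-$p$ cycles on $W$. Bloch's map is then given by the following integral form of \cite[Def.~3.6]{KLP}.

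\begin{defn}\label{def:bloch}
By normalization, any $\xi\in CH_r(X,n)$ is represented by a precycle $Z$ all of whose facets are zero. By weak purity the class of $Z$ lifts uniquely to $H^{2p}_{\cD,|Z|}(M\times\Delta^n,M\times\partial\Delta^n;\ZZ(p))$. Then $c_{\cB}(\xi)$ is the image of this lift in
\[
H^{2p}_{\cD,X\times\Delta^n}(M\times\Delta^n,M\times\partial\Delta^n;\ZZ(p))\cong H^{2p-n}_{\cD,X}(M,\ZZ(p)).
\]
The isomorphism, from right to left, is the product with the generator of $H^n(\Delta^n,\partial\Delta^n;\ZZ)$ whose pull-back $\nu$ by $F_n$ satisfies $\int T_n\wedge\nu=1$.
\end{defn}

\noindent\underline{Step 1}: \emph{Formal properties.}
Let $\widetilde C\subset C^{\cD}(X\times\Af^N,r+N)$ be the subcomplex of triples whose middle entry lies in $\pr^*F^p\cL(X)$. By \eqref{eq:sp} and the remarks after it, $\spe:\widetilde C\to C^{\cD}(X,r)$ is a morphism of complexes with $\spe\circ\pr^*=1$. By Lemma \ref{lem:Phi} and \eqref{eq:Dc}, the triple $\bc(\Phi^*Z)$ lies in $\widetilde C$, and $D\,\bc(\Phi^*Z)=\bc(\Phi^*\partial Z)$.

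If $N>n$, the fiber of $|\Phi^*Z|$ over $\epsilon_N=0$ lies in the corresponding family for $N-1$, which is good. So Proposition \ref{prop:good}(b), applied to the last two real parameters, shows independence of $N$. This proves (i). If $Z$ is good, the same proposition applies to all $2N$ parameters at once, which proves (ii).

Push-forward along a proper morphism commutes with $\Phi^*$ and $F_n^*$, with intersection with the cuts (by the projection formula), with integration of forms pulled back from $\square^n$, and with $\spe$. All of these operations are local on $X$, and commute with taking the product with a polydisc. This proves (iii).

\medskip
\noindent\underline{Step 2}: \emph{Good cycles and Bloch's map.}
Put $Y=M\times\square^n$, and let $E$ be the union of its facets. Let $Z'$ be a good algebraic cycle of codimension $p$ on $Y$, supported on $X\times\square^n$, with all facets zero. We show that $(T_{Z'},\Omega_{Z'},R_{Z'})$ represents the class attached to $Z'$ by the cubical version of Definition \ref{def:bloch}.

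For a Zariski open $O\subset Y$, let $\cI(O,E)$ be the complex of good chains on $O$ with all facets zero. Let $\cN(O,E)$ consist of the functionals $c$ on compactly supported sections of $A_O(\log E)$ such that $\gamma\wedge c\in\cN(O)$ for every product $\gamma$ (possibly empty) of the forms $\dlog u_i$, $\dlog(u_i-1)$. Its differential is the transpose of $d$, with the signs used for currents. Define $\cL(O,E)$ in the same way.

Integration is a morphism of complexes $\cI(O,E)\to\cN(O,E)$. Indeed, a test form is a combination of the products $\omega_I$ with smooth coefficients, and Proposition \ref{prop:good}(a),(c) applies to $\omega_I$ once the other factors $\square$ are absorbed into $M$. Let $\cK(O)$ be the complex of triples in $\cI(O,E)\oplus F^p\cL(O,E)\oplus\cN(O,E)$, with differential \eqref{eq:D}. The next lemma is proved in the appendix to this section.

\begin{lem}\label{lem:rel}
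There are morphisms $\cK(O)\to\cK'(O)$, compatible with restriction, where $\cK'(O)$ is naturally quasi-isomorphic to the Deligne-Beilinson complex of the pair $(O,E\cap O)$. They are quasi-isomorphisms when $O=U\times\square^n$ with $U\subset M$ open.
\end{lem}

The cocycle $(Z',Z',0)\in\cK(Y)$ restricts to zero on $Y\setminus|Z'|$. It therefore defines a class in $H^{2p}_{\cD,|Z'|}(Y,E;\ZZ(p))$, whose image in $H^{2p}_{|Z'|}(Y,\ZZ(p))$ is the class of $Z'$. By weak purity, this is the lift used in Definition \ref{def:bloch}. It remains to invert the product with $\nu$.

Let $c\in\cN(U\times\square^n,E)$. We extend $\Omega_n\wedge c$ to $U\times(\PP^1)^n$ as $\CT(h^\lambda\Omega_n\wedge c)$, where $h=\prod_i|z_i-1|^2/(1+|z_i|^2)$. Near a point at which $z_i=1$ precisely for $i\in I$, this extension is $\pm\omega_I\wedge S$, where $S$ is a tame extension of $\prod_{i\notin I}\omega_i\wedge c$. By (V1) the choice of $S$ does not matter. Hence $d(\Omega_n\wedge c)=(-1)^n\Omega_n\wedge dc$ holds on all of $U\times(\PP^1)^n$.

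Denote the push-forward of $\Omega_n\wedge c$ to $U$ by $\Omega_c$. This agrees with our earlier notation for chains, and it takes $F^p\cL$ to $F^p\cL$. Define $\sigma:\cK(U\times\square^n)\to C^{\cD}(U,r)$ by
\[
\sigma(A,\varphi,c)=\big(T_A,\ \Omega_\varphi,\ R_A+(-1)^n\Omega_c\big).
\]
By \eqref{eq:stokes} we have $D\sigma=(-1)^n\sigma D$.

Let $\mathbb T$ be the torus $|z_1|=\dots=|z_n|=1$, oriented so that $\int T_n\wedge\mathbb T=\int\Omega_n\wedge\mathbb T=1$. Smoothing the Heaviside functions of the $|z_i|-1$ gives a smooth closed form representing $\nu$, and a tame current $\chi$ with $d\chi=\nu-\mathbb T$. Both are real, depend only on the $|z_i|$, and are supported away from the faces. The product with the Deligne cocycle $(\mathbb T,\nu,\chi)$ is
\[
\iota(a,\varphi,c)=\big(\mathbb T\wedge a,\ \nu\wedge\varphi,\ (-1)^n\nu\wedge c+\chi\wedge a\big).
\]
So $\iota$ induces the isomorphism of Definition \ref{def:bloch}. We have $R_{\mathbb T\wedge a}=\Omega_{\chi\wedge a}=0$, because in both cases a current of degree $2n-1$ is integrated over $(\PP^1)^n$. Therefore $\sigma\iota=1$.

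Both $\sigma$ and $\iota$ commute with restriction from $U=M$ to $U=M\setminus X$. By Lemma \ref{lem:rel}, $\sigma$ thus induces the inverse of $\iota$ on cohomology with supports in $X$. Since $\sigma(Z',Z',0)=(T_{Z'},\Omega_{Z'},R_{Z'})$, the assertion follows.

\medskip
\noindent\underline{Step 3}: \emph{Removing the parameters.}
Let $Z$ represent $\xi$ as in Definition \ref{def:bloch}. Step 2 applies to $Z'=F_n^*\Phi^*Z$, with $X\times\Af^N\subset M\times\Af^N$ in place of $X\subset M$. The morphism $\Phi\circ F_n:\Af^N\times(\square^n,\partial\square^n)\to(\Delta^n,\partial\Delta^n)$ is a map of pairs. It pulls the lifted class of $Z$ back to that of $Z'$. It also pulls the generator back to $\nu$, as one sees by setting $\epsilon=0$. Hence
\begin{equation}\label{eq:step3}
[\bc(\Phi^*Z)]=\pr^*c_{\cB}(\xi).
\end{equation}
In the sequence $C^{\cD}(X,r)\xrightarrow{\pr^*}\widetilde C\subset C^{\cD}(X\times\Af^N,r+N)$, the first map is a quasi-isomorphism by homotopy invariance of Borel-Moore homology. The composite is one by that of Deligne-Beilinson homology. So \eqref{eq:step3} holds in the homology of $\widetilde C$, and applying $\spe$ gives $[\tAJ(Z)]=c_{\cB}(\xi)$. \qed

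\subsection*{Appendix to \S4: proof of Lemma \ref{lem:rel}}

\emph{Chains.} Let $\cG_n$ be the complex of good chains on $U\times\square^n$. We claim that $\cG_n\subset\cI(U\times\square^n)$ is a quasi-isomorphism. For $v\in\CC^n$, let $A_v$ be the translate of $A$ by $v$ in the coordinates $u$. Let $\Sigma_vA$ be the chain swept out by the $A_{tv}$, $0\le t\le1$, with signs such that
\[
A_v-A=d\Sigma_vA+\Sigma_vdA.
\]
For a stratum $K$, the set of $(v,t,x)$ with $0<t\le1$, $x\in|A|$ and $x+tv\in U\times K$ has dimension $1+\dim A+\dim K$. Its subset $t=1$ has dimension one less. So for general $v$ the chain $A_v$ is good, and $\Sigma_vA$ is good if $A$ is. Thus a cycle $A$ is homologous to the good cycle $A_v$. If $dA$ is good, then it bounds the good chain $A_v-\Sigma_vdA$. This proves the claim. With $v$ small the argument applies to germs, so the sheaves of good chains form a resolution of $\ZZ$.

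Let $\cG^{(i)}_n\subset\cG_n$ be defined by the vanishing of the facets in the first $i$ directions. The sequence
\[
0\to\cG_n^{(i)}\to\cG_n^{(i-1)}\to\cG_{n-1}^{(i-1)}\oplus\cG_{n-1}^{(i-1)}\to0
\]
given by the facets $u_i=0,1$ is exact. Indeed, a chain on one of these facets extends to its product with a half-plane bounded by $\re u_i=\frac12$, and this product is good. The corresponding sequence of sheaves is exact for the same reason. By induction, the sheaf complex $\underline\cG$ associated to $\cG_n^{(n)}$ is a resolution of $\jmath_!\ZZ$, where $\jmath:Y\setminus E\hookrightarrow Y$. Moreover, $\cI(U\times\square^n,E)=\cG_n^{(n)}$ computes its hypercohomology on $U\times\square^n$.

\smallskip
\emph{Currents.} Let now $E$ be any union of facets, and define $\cN(O,E)$ and $\cL(O,E)$ using only the equations of the components of $E$. Let $A_{\log}(O,E)\subset A_{\log}(O)$ consist of the forms vanishing on each component. We claim that
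\begin{equation}\label{eq:relqis}
A_{\log}(O,E)\subset\cL(O,E)\subset\cN(O,E)
\end{equation}
are quasi-isomorphisms, the first a filtered one. For $E=\emptyset$ this is Proposition \ref{prop:deligne}. Otherwise write $E=E'+E_1$ with $E_1=\{g=0\}\subset O$, and consider
\begin{equation}\label{eq:res}
0\to\cN(E_1,E')\xrightarrow{\ c_1\mapsto c_1\circ\Res\ }\cN(O,E)\to\cN(O,E')\to0.
\end{equation}
This sequence is exact. If $c$ maps to zero, the currents $\gamma\wedge\dlog g\wedge c$ are supported on $E_1$. By Lemma \ref{lem:tame}(c) they come from $E_1$, and so $c$ factors through $\Res$.

For surjectivity, let $c\in\cN(O,E')$ and $h=|g|^2/(1+|g|^2)^2$. By Lemma \ref{lem:tame}(b), $\psi\mapsto\CT c(h^\lambda\psi)$ belongs to $\cN(O,E)$. Its image differs from $c$ by a functional supported on $E_1$, which therefore has the form $\psi\mapsto c_1(\psi|_{E_1})$. This lifts to $\psi\mapsto c_1(\Res(\dlog g\wedge\psi))$. All these constructions preserve $\cL$ and Hodge types, so \eqref{eq:res} is also exact for $F^p\cL$.

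The functionals $[\alpha]+[\beta]\circ\Res$, with $\alpha\in A_{\log}(O,E')$ and $\beta\in A_{\log}(E_1,E')$, form a subcomplex of $\cL(O,E)$. By the residue formula it is the shifted cone of the restriction map, so it contains $A_{\log}(O,E)$ as a filtered quasi-isomorphic subcomplex. Comparing this cone with \eqref{eq:res} proves the claim by induction on the number of components of $E$.

\smallskip
\emph{Conclusion.} Take $E$ to be the union of all facets again. Let $\mathcal E$ be the sheaf of all continuous functionals on $A_Y(\log E)$. It is the resolution of $\Omega_Y^\bullet(\log E)(-E)$ by currents, hence a resolution of $\jmath_!\CC$. Using Godement resolutions for $R\Gamma$, let $\cK'(O)$ be the complex of triples formed from
\[
R\Gamma(O,\underline\cG)\longrightarrow R\Gamma(O,\mathcal E)\longleftarrow F^p\cL(O,E).
\]
The Deligne-Beilinson complex of $(O,E\cap O)$ is formed in the same way from $R\Gamma(O,\jmath_!\ZZ)$, the smooth forms vanishing on $E$, and $F^pA_{\log}(O,E)$. By the above, it maps to $\cK'(O)$ by a quasi-isomorphism in each of the three entries. For $O=U\times\square^n$ the same is true of $\cK(O)\to\cK'(O)$, by the first part of the proof and \eqref{eq:relqis}. \qed

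\section{Real varieties}

Suppose $k\subset\RR$, and choose $M$ over $\RR$. The group $G=\mathrm{Gal}(\CC/\RR)$ acts on $C^{\cD}(X,r)$ by $(-1)^p\overline{F_\infty^*}$, where $F_\infty$ is complex conjugation on $M(\CC)$. Let $P$ be the periodic free resolution of $\ZZ$ over $\ZZ[G]$. The complex
\[
C^{\cD}(X_{/\RR},r):=\Hom_G\big(P,C^{\cD}(X,r)\big)
\]
computes the equivariant groups $H^*_{\cD,X}(M_{/\RR},\ZZ(p))$. It maps to $C^{\cD}(X,r)$ by evaluation at the generator of $P_0$. These groups carry additional $2$-torsion: for a point and $p=n=2$ one gets $\ZZ/2$ in place of $0$. Definition \ref{def:bloch} applies to them without change, since by weak purity an invariant class with supports has a unique equivariant lift.

\begin{thm}\label{thm:real}
For $k\subset\RR$, the map $\tAJ$ lifts to a morphism of complexes $Z_r(X,\bullet)\to C^{\cD}_{2r+\bullet}(X_{/\RR},r)$. The lift sends a good precycle $Z$ to the invariant triple $\bc(Z)$, commutes with proper push-forward and smooth pull-back, and induces the equivariant cycle-class map.
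\end{thm}

\begin{proof}
The operator $\overline{F_\infty^*}$ multiplies each of $\ell,\omega,\tau$ by $-1$, and a cycle of codimension $p$ defined over $\RR$ by $(-1)^p$. It commutes with integration over $(\PP^1)^n$ up to $(-1)^n$. So $\bc(\Phi^*Z)\in\widetilde C$ is invariant.

Let $J$ be the cellular chain complex of an interval, with vertices $[+],[-]$ and edge $[0]$. By \eqref{eq:sp}, letting $[*]$ act as $\spe^*$ defines a morphism of complexes
\[
\kappa_N:J^{\otimes2N}\otimes\widetilde C\to C^{\cD}(X,r).
\]
(As usual for a cone, $\spe^0$ acts on the three entries with signs $-,-,+$.) Conjugation changes the sign of $y_{2m-1}$, which exchanges $\spe^+$ with $\spe^-$ and negates $\spe^0$. So $\kappa_N$ is equivariant if $G$ reflects the odd-numbered factors $J$.

The augmentation of the last two factors, $J^{\otimes(2N+2)}\to J^{\otimes2N}$, is surjective with acyclic kernel. We may therefore choose, once and for all, compatible equivariant chain maps $\alpha_N:P\to J^{\otimes2N}$ sending the generator of $P_0$ to $[+]^{\otimes2N}$. Put $\beta=\kappa_N\circ(\alpha_N\otimes1):P\otimes\widetilde C\to C^{\cD}(X,r)$. We define the lift of $\tAJ(Z)$ to be $\beta(-\otimes\bc(\Phi^*Z))$, with the usual sign rule. It is independent of $N$, has the stated value on good precycles, and is functorial, exactly as in Step 1; here we use Proposition \ref{prop:good}(b) with arbitrary superscripts.

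The maps $\sigma$, $\iota$ and those of Lemma \ref{lem:rel} are equivariant, so \eqref{eq:step3} holds in equivariant cohomology. Finally, $\beta\circ(1\otimes\pr^*)$ is the map given by the augmentation of $P$. Hence $\beta$ represents the inverse of $\pr^*$ in the derived category of $\ZZ[G]$-modules, and the lift induces $c_{\cB}$.
\end{proof}

\begin{rem}
One cannot replace $C^{\cD}(X_{/\RR},r)$ by the subcomplex of invariants. For $X=\mathrm{Spec}\,\RR$ and $p=n=1$, the invariant triples are $(0,0,R)$ with $R\in i\RR$, whereas the unit $-1$ has class $\frac12\in\CC/\ZZ$. So every integral formula on the full complex must break the symmetry between $i$ and $-i$, as \eqref{eq:AJ} does.
\end{rem}

\section{Reciprocity laws}

Since $\tAJ$ is defined on all precycles and is strictly functorial, it can be applied directly to closures and boundaries.

\begin{cor}
For $X_0\subset X$ closed, $\tAJ$ induces a morphism from the localization sequence of integral higher Chow groups to that of Deligne-Beilinson homology.
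\end{cor}

\begin{proof}
By Theorem \ref{thm:main}(iii), $\tAJ$ maps the short exact sequence defining $Z_r(X,\bullet)/Z_r(X_0,\bullet)$ to the one given by \eqref{eq:loc}. On the quotient it factors through $Z_r(X\setminus X_0,\bullet)$, to which the quotient is quasi-isomorphic by \cite{Bl2}.
\end{proof}

Now let $X$ be a point and $q\geq1$. For $Z\in Z_{-q}(X,2q-1)$, put $\mathscr R(Z)=(2\pi i)^q\spe R_{\Phi^*Z}\in\CC$. If $Z$ is good, this is $(2\pi i)^{1-q}\int_ZR^\Delta_{2q-1}$ in the notation of \cite{KLP}. We obtain their Reciprocity Law A for the currents $R^\Delta$, with only algebraic conditions on the position of the subvariety.

\begin{cor}
Let $V\subset\Delta^{2q}$ be a subvariety of dimension $q$ which meets the faces properly. Then
\[
\sum_{j=0}^{2q}(-1)^j\,\mathscr R\big(V\cdot\{X_j=0\}\big)\in(2\pi i)^q\,\ZZ.
\]
\end{cor}

\begin{proof}
We have $\tAJ(V)=(t,0,0)$ with $t\in\ZZ$, so that $\tAJ(\partial V)=D\tAJ(V)=(0,0,t)$.
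\end{proof}

\end{document}
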